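# Can a Finite Number of "Zig-Zags" Generate Quantum Correlations?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-symmetric theories are often said to explain entanglement by an influence that runs back along one worldline and forward along another. Kastner has argued that this story is empty if the theory presupposes a block world. This paper drops that presupposition and lets events come into being in any order, temporal or not. It is proved that for $N$ Bell pairs there is a finite experiment, with freely chosen settings, in which any such process must in some runs send influences through the source at least $\lfloor 2^{N/2-1}\rfloor$ separate times. The bound holds even if the influences carry unlimited information and the quantum probabilities need only be matched to within a prescribed factor. Hence no theory with a bounded number of forward and backward influences per worldline can generate the quantum statistics. Twelve pairs suffice to rule out one influence in each direction.

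## INTRODUCTION

Kastner [1] has argued that the two-state vector formalism [2] and time-symmetric hidden-variable theories [3,4] contain no dynamical causation. On her account a cause generates its effect, and nothing is generated in a world whose events are all given together. She leaves one reply open: a proponent might add a stage of becoming, in which the forward and backward influences actually build up the spacetime history. Her argument does not apply to such a theory, since the block world is its premise.

This paper examines that reply. I grant that events are generated, and ask how often an influence must travel between the two wings of an experiment. The familiar picture has one forward and one backward influence on each worldline. I show that the number required per worldline grows exponentially with the number of entangled pairs.

Several objections to dynamical retrocausation are already known. Maudlin [5] used an absorber whose position depends on an earlier outcome to challenge the pseudo-time narrative of Cramer's transactional interpretation [6]. The adaptive settings below follow his idea. Adlam [7], and Ridley and Adlam [8], argue on conceptual grounds for the "all-at-once" approach reviewed in [9]. Wood and Spekkens [10] show that acyclic retrocausal explanations of Bell correlations require fine-tuning, and Weerasinghe [11] gives criteria for retrocausal models to survive adaptive reuse. None of these results excludes a fine-tuned process that runs in a causal order of its own, as the zig-zag discussed in [12] does.

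The closest mathematical work concerns the classical simulation of entanglement. Exact simulation of $N$ Bell pairs needs exponentially many bits [13]. De Gois, Santos and Vieira [14] have recently shown that no finite number of bits suffices for local dimension at least four (see also [15]). In all these scenarios, however, *one* message of unlimited size is enough, and a retrocausal variable may be as large as one likes.

It is also known that nonlocality can be extracted repeatedly from one pair [16,17]. Tavakoli and Cabello [18] infer that unlimited rounds of communication are needed to keep track of the distant reduced state. But their distant system is measured only once, so one request and one reply at that point reproduce the observable record. What is needed here is a lower bound on the number of separate messages *in a single run*, derived from observable statistics alone. Testing the pairs one at a time gives only a bound linear in $N$, which is compatible with one zig-zag per pair. I know of no earlier superlinear bound.

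## GENERATION IN EITHER TIME DIRECTION

A source supplies Alice and Bob with the state
$$|\Phi_d\rangle=d^{-1/2}\sum_{j=1}^d|j\rangle|j\rangle .$$
For $N$ Bell pairs, $d=2^N$. An *experiment* has finitely many rounds. In each round Alice and Bob choose settings $A$ and $B$ from finite lists of local quantum instruments and obtain outcomes. These two measurements may be spacelike separated. Between rounds they compare results and decide whether and how to continue. A *record* lists the settings and outcomes up to some round, and $Q$ denotes the quantum probability of its outcomes given its settings.

Divide the apparatus into two wings by cutting Bob's worldlines just after the source. Any zig-zag between Alice and Bob must cross this cut. A *generative zig-zag model* is one that satisfies three conditions.

1. **Generation.** The variables of a run, including all its outcomes, come into being one after another. The order need not be temporal and may vary from run to run. Each variable is a function of those already generated and of a random seed $\lambda$, which contains all the chance in the model.

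2. **Free settings.** Settings are inputs. The law of $\lambda$ does not depend on them, and nothing depends on a setting before it has been supplied. The settings of a round are chosen in response to the previous outcomes, so they are supplied after those outcomes have been generated.

3. **Mediation.** Within a round, the wings affect each other only by handing variables across the cut. Each handover, forward or backward in time, is a *pass*. What a wing generates, including any pass it makes, is determined by $\lambda$, the earlier rounds, its own setting, and the passes it receives.

These conditions are generous. A pass may carry anything, including the state vector of the entire system. Both wings are given the seed and the whole of the earlier rounds at no cost. Fine-tuning, contextuality and a preferred frame are all allowed.

Only two consequences will be used, and they may be taken as the formal definition. As usual, all dependence on $\lambda$ is assumed measurable.

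First, fix $\lambda$ and the settings of the earlier rounds. Let $\alpha(\lambda,A)$ be the outcome that Alice's wing generates if it receives no pass. Put $\alpha=\bot$ if it would then make a pass itself, or would generate no outcome. Define $\beta(\lambda,B)$ in the same way, and call the round *quiet* if neither value is $\bot$. In a quiet round the outcomes are $\alpha$ and $\beta$. A round that is not quiet contains a pass.

Second, for given settings, a record of the first few rounds is an event determined by $\lambda$. Conditioning on it gives a model of the remaining rounds, whose seed is again independent of their settings.

For $\Lambda\ge1$, call a model *$\Lambda$-accurate* if its probabilities $P$ satisfy
$$Q/\Lambda\le P\le\Lambda Q$$
for every record. Exact agreement is the case $\Lambda=1$. Conditioning a $\Lambda$-accurate model on a record of positive probability gives a $\Lambda^2$-accurate model.

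## GENERATION ABSENT IN BOUNDED ZIG-ZAG THEORIES

**Theorem.** *Let $n\ge1$, $d\ge4n^2$ and $\Lambda\ge1$. There is an experiment on $\Phi_d$ in which every $\Lambda$-accurate generative zig-zag model makes at least $n$ passes with positive probability, for some choice of settings.*

For $N$ Bell pairs one may take $n=\lfloor2^{N/2-1}\rfloor$. These passes are shared among $N$ worldlines, so we have the following.

**Corollary.** *A generative zig-zag theory with at most $q$ passes on each worldline disagrees with quantum theory for $N$ Bell pairs whenever $\lfloor2^{N/2-1}\rfloor>qN$. For one pass in each direction, $N=12$ suffices.*

Violating a Bell inequality in every round would not prove this, because the passes for different rounds might occur in different runs. I construct instead a test whose success almost guarantees that a pass has occurred, and which leaves nearly all the entanglement available for the next test.

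### An inequality for independent responses

Treating a quiet round as a local model that may abort is standard in work on detection efficiency [19]. The first lemma says that such a model cannot distinguish sharply between nearby values of an inner product. Its closest antecedent is the zero-slope argument of [14]. That argument uses events of probability exactly zero, which will not be available here. The method of isolating one coordinate is borrowed from the lower bounds for set disjointness [20,21].

**Lemma 1.** *Let $c\ge1$ be an integer, and let $f,g:[0,1]^c\times\mathbb R\to[0,1]$ be integrable Borel functions. Put*
$$H(z)=\int f(x,s)\,g(y,z-s-x\cdot y)\,dx\,dy\,ds .$$
*For $z\ne z'$ and $\kappa=2\sqrt{\pi|z-z'|}$,*
$$H(z)\le2c\,H(z')+2(4c\kappa)^c\big(\|f\|_1+\|g\|_1\big).\tag{1}$$

*Proof.* **One coordinate.** For real $\varphi,\psi\in L^2([0,1]\times\mathbb R)$ define
$$J_z(\varphi,\psi)=\int\varphi(x,\sigma)\,\psi(y,z-\sigma-xy)\,dx\,dy\,d\sigma .$$
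Fourier transformation in the second variable gives
$$J_z=\frac1{2\pi}\int e^{i\xi z}\Big[\iint\hat\varphi(x,\xi)\hat\psi(y,\xi)e^{-i\xi xy}\,dx\,dy\Big]d\xi .$$
By Plancherel's theorem in $x$ and the Cauchy–Schwarz inequality in $y$, the bracket has modulus at most $\sqrt{2\pi/|\xi|}\,\|\hat\varphi(\cdot,\xi)\|_2\|\hat\psi(\cdot,\xi)\|_2$. Also,
$$|e^{i\xi z}-e^{i\xi z'}|\le\min(2,|\xi||z-z'|)\le\sqrt{2|\xi||z-z'|}.$$
Multiplying these bounds and integrating over $\xi$ yields
$$|J_z(\varphi,\psi)-J_{z'}(\varphi,\psi)|\le\kappa\|\varphi\|_2\|\psi\|_2.\tag{2}$$
By Cauchy–Schwarz, (2) remains true if $\varphi$ and $\psi$ depend on a common parameter that is integrated over.

**Isolating coordinate $i$.** Let $\nu$ be the measure on $(x,y,s)$ with density $f(x,s)g(y,t)$, where $t=z-s-x\cdot y$. Its mass is $H(z)\le\|f\|_1$. For $0\le i\le c$ define
$$f_i(x_{\le i},y_{>i},\sigma)=\int f\Big(x,\sigma-\sum_{j>i}x_jy_j\Big)dx_{>i},$$
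$$g_i(x_{\le i},y_{>i},\tau)=\int g\Big(y,\tau-\sum_{j\le i}x_jy_j\Big)dy_{\le i}.$$
Let $F_i$ and $G_i$ be their values at
$$\sigma_i=s+\sum_{j>i}x_jy_j,\qquad \tau_i=t+\sum_{j\le i}x_jy_j=z-\sigma_i .$$
In particular, $F_c=f(x,s)$ and $G_0=g(y,t)$.

Fix $i\ge1$ and take $\omega=(x_{<i},y_{>i})$ as the common parameter. Regard $\varphi=f_i$ as a function of $u=(\omega,x_i,\sigma_i)$, and $\psi=g_{i-1}$ as a function of $v=(\omega,y_i,\tau_{i-1})$. Note that $\sigma_i+\tau_{i-1}+x_iy_i=z$.

Integrating out $x_{>i}$ and $y_{<i}$ at fixed $\sigma_i$ shows that $(\omega,x_i,y_i,\sigma_i)$ has density $\varphi(u)\psi(v)$ under $\nu$. Thus $H(z)=J_z(\varphi,\psi)$, and the same calculation gives $H(z')=J_{z'}(\varphi,\psi)$. One more integration shows that $u$ has density $\varphi\varphi^*$ and $v$ has density $\psi\psi^*$, where
$$\varphi^*(u)=G_i,\qquad \psi^*(v)=F_{i-1}.$$
Consequently all the $F_i$ and $G_i$ are positive $\nu$-almost everywhere. The cases $i=1$ and $i=c$ give, for every $\epsilon>0$,
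$$\nu(F_0<\epsilon)\le\epsilon\|g\|_1,\qquad \nu(G_c<\epsilon)\le\epsilon\|f\|_1.\tag{3}$$

**Using coordinate $i$.** Put $a(u)=\varphi/\varphi^*$ and $b(v)=\psi/\psi^*$ wherever numerator and denominator are positive, and set
$$\chi_i=a(u)b(v)=\frac{F_iG_{i-1}}{F_{i-1}G_i}.$$
For $R>0$, the event $\chi_i\le R$ is covered, up to a null set, by the sets $U_j\times V_j$ with $j\in\mathbb Z$, where
$$U_j=\{2^j\le a<2^{j+1}\},\qquad V_j=\{b\le R2^{-j}\}.$$
Apply (2) to $\varphi1_{U_j}$ and $\psi1_{V_j}$ and sum over $j$. Since the $U_j$ are disjoint and the functions are nonnegative,
$$\nu(\chi_i\le R)\le H(z')+\kappa\sum_j\|\varphi1_{U_j}\|_2\|\psi1_{V_j}\|_2 .$$
Now $\varphi^2=a\varphi\varphi^*$ and $\psi^2=b\psi\psi^*$. Moreover, the sum of $2^{j+1}$ over those $j$ with $2^j\le R/b$ is at most $4R/b$. Hence
$$\sum_j2^{-j-1}\|\varphi1_{U_j}\|_2^2\le H(z),\qquad \sum_j2^{j+1}\|\psi1_{V_j}\|_2^2\le4R\,H(z).$$
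Cauchy–Schwarz therefore gives
$$\nu(\chi_i\le R)\le H(z')+2\kappa\sqrt R\,H(z).\tag{4}$$

**Choosing the coordinate.** The product of the $\chi_i$ telescopes:
$$\prod_{i=1}^c\chi_i=\frac{F_cG_0}{F_0G_c}\le\frac1{F_0G_c}.$$
So at almost every point either $F_0<R^{-c/2}$, or $G_c<R^{-c/2}$, or some $\chi_i\le R$. By (3) and (4),
$$H(z)\le R^{-c/2}\big(\|f\|_1+\|g\|_1\big)+cH(z')+2c\kappa\sqrt R\,H(z).$$
Taking $\sqrt R=1/(4c\kappa)$ proves (1). ∎

### A test that forces a pass and preserves most of the entanglement

**Lemma 2.** *Let $k\ge1$ be an integer, $d\ge4k^2+8k+1$ and $\delta>0$. There are finite lists of instruments for Alice and Bob, with outcomes $\pm$, and a nonempty set $\mathcal G$ of setting pairs, with the following properties. Write $Q_+(A,B)$ for the probability of $(+,+)$ on $\Phi_d$.*

*(a) For $(A,B)\in\mathcal G$ we have $Q_+(A,B)>0$. After the outcome $(+,+)$, a further measurement by Alice produces $\Phi_{4k^2}$ with probability at least $1/9$.*

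*(b) Let $D(A,B)=\int f_\lambda(A)g_\lambda(B)\,d\rho(\lambda)$, where $\rho$ is a probability measure and $0\le f_\lambda,g_\lambda\le1$. If $D\le Q_+$ for all setting pairs, then $D\le\delta Q_+$ for some pair in $\mathcal G$.*

*Proof.* Put $r=4k$, $c=4k+1$ and $m=kr=4k^2$, so that $m+r+c\le d$. A small parameter $0<\theta<1$ will be chosen at the end. Below, $C$ denotes positive constants depending only on $k$ and $d$.

**The matrices.** Give each index $j\le m+r$ the level $\ell(j)=\lceil j/r\rceil$. Call $(a,b)\in\{1,\dots,m\}^2$ an *upper pair* if its height $\ell(b)-\ell(a)$ is nonnegative. Introduce real variables $u_{ab},w_{ab}$ for each upper pair, and vectors $x_a,y_a\in\mathbb R^c$ for $a\le m$.

Alice's matrix $A$ has size $m\times(m+r+c)$. The last $c$ entries of row $a$ form $x_a$, and its other entries are
$$A_{aj}=\begin{cases}\delta_{aj},&\ell(j)\le\ell(a),\\ u_{a,j-r},&\ell(j)>\ell(a).\end{cases}$$
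Bob's matrix $B$ has size $(m+r+c)\times m$. The last $c$ entries of column $b$ form $y_b$, and its other entries are
$$B_{jb}=\begin{cases}w_{jb},&\ell(j)\le\ell(b),\\ \delta_{j,b+r},&\ell(j)>\ell(b).\end{cases}$$
For an upper pair,
$$(AB)_{ab}=u_{ab}+w_{ab}+x_a\cdot y_b+\sum_{j:\ \ell(a)<\ell(j)\le\ell(b)}u_{a,j-r}\,w_{jb}.\tag{5}$$
Every variable in the last sum belongs to a pair of smaller height.

For $z\in[0,1]^m$, let $\Sigma_z$ be the set of $(A,B)$ satisfying
$$(AB)_{ab}=z_a\delta_{ab}\quad\text{for all upper pairs}.\tag{6}$$
As coordinates on $\Sigma_z$ take all the $x_a$ and $y_a$, together with either $u_{ab}$ or $w_{ab}$ for each upper pair. Equations (5) and (6) determine the remaining variables by induction on height. Any two such coordinate systems are related by a triangular polynomial map with Jacobian $\pm1$. They therefore define the same Lebesgue measure $\mu_z$ on $\Sigma_z$.

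Choose $L\ge1$, independently of $z$, so that $|w_{ab}|\le L$ on $\Sigma_z$ whenever all $|u_{ab}|\le1$ and all $x_a,y_a\in[0,1]^c$. Let $\mathcal A$ be the set of matrices $A$ with $|u_{ab}|\le L$ and $x_a\in[0,1]^c$. Let $\mathcal B$ be the set of matrices $B$ with $|w_{ab}|\le L$ and $y_a\in[0,1]^c$. Restrict $\mu_z$ to $\mathcal A\times\mathcal B$. Its total mass then lies between $1$ and $C$.

**Changing one diagonal entry.** Let $f$ and $g$ be Borel functions with values in $[0,1]$, vanishing outside $\mathcal A$ and $\mathcal B$ respectively. Write
$$I(z)=\int f(A)g(B)\,d\mu_z .$$
Fix an index $a$. Use $w_{ab}$ as the coordinate for the upper pairs $(a,b)$ with $b\ne a$, and use the $u$ variable for every other upper pair. Put $s=u_{aa}$ and $t=w_{aa}$, and let $\omega$ collect all coordinates except $s,x_a,y_a$.

The rows of $A$ other than row $a$ are determined by $\omega$. The equations (6) that involve neither row $a$ nor column $a$ then determine the columns of $B$ other than column $a$. The equations $(a,b)$ with $b\ne a$ determine row $a$ from $(\omega,x_a,s)$. The equations $(b,a)$ with $b\ne a$ determine column $a$ from $(\omega,y_a,t)$. None of these equations involves $z_a$. The only remaining one is
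$$s+t+x_a\cdot y_a=z_a .$$

Thus, for fixed $\omega$, the integral over $x_a,y_a,s$ is $H(z_a)$ in Lemma 1, for the functions $f(A(\omega,x_a,s))$ and $g(B(\omega,y_a,t))$. Each has $L^1$ norm at most $2L$. Only $\omega$ in a fixed bounded box contributes, since its components are entries of $A$ or $B$. If $z'$ is obtained from $z$ by changing $z_a$ from $\theta$ to $0$, integrating (1) over that box gives
$$I(z)\le2c\,I(z')+C\theta^{c/2}.$$
Write $\mu_\theta$ and $\mu_0$ for the measures with all $z_a=\theta$ and all $z_a=0$. Changing the $m$ entries in turn, we obtain
$$\int fg\,d\mu_\theta\le(2c)^m\int fg\,d\mu_0+C\theta^{c/2}.\tag{7}$$

**The instruments.** Put $\eta=\theta^{1+1/(4k)}$, and define the $m\times m$ matrices
$$\Delta=\operatorname{diag}\big(\eta^{\ell(a)-1}\big),\qquad \Delta'=\operatorname{diag}\big(\eta^{k-\ell(a)}\big).$$
Partition $\mathcal A$ and $\mathcal B$ into finitely many Borel cells and choose a representative of each. Write $\tilde A$ and $\tilde B$ for the representatives of the cells containing $A$ and $B$. Take the cells small enough that the operator norm $\|\tilde A\tilde B-AB\|$ never exceeds $\eta^k$. The representatives are the settings.

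Fix $\gamma>0$ so that $\gamma\|A\|\le1$ on $\mathcal A$ and $\gamma\|B\|\le1$ on $\mathcal B$. The Kraus operators for outcome $+$ are
$$K_A=\gamma\Delta\tilde A,\qquad K_B=\gamma(\tilde B\Delta')^T,$$
padded with zeros to act on $\mathbb C^d$. Both are contractions, and each instrument is completed by the operator $\sqrt{1-K^\dagger K}$ for outcome $-$.

After $(+,+)$, the unnormalized state is supported on $\mathbb C^m\otimes\mathbb C^m$ and has coefficient matrix $\gamma^2\Delta\tilde A\tilde B\Delta'/\sqrt d$. Now
$$(\Delta AB\Delta')_{ab}=\eta^{k-1}\eta^{\ell(a)-\ell(b)}(AB)_{ab}.$$
The upper entries of $AB$ are fixed by (6). Every other entry is bounded and acquires at least one extra factor of $\eta$. So on the support of $\mu_h$, for $h\in\{0,\theta\}$,
$$\Delta\tilde A\tilde B\Delta'=\eta^{k-1}(h\mathbb 1+E),\qquad\|E\|\le C\eta .$$

For $h=0$ this gives
$$Q_+(\tilde A,\tilde B)\le C\eta^{2k}.\tag{8}$$
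For $h=\theta$ and $\theta$ small, the singular values of $M=\theta\mathbb 1+E$ lie in $[\theta/2,3\theta/2]$, because $\eta/\theta\to0$. Hence
$$Q_+(\tilde A,\tilde B)\ge\theta^2\eta^{2k-2}/C.\tag{9}$$
Let $\mathcal G$ be the set of pairs $(\tilde A,\tilde B)$ arising from the support of $\mu_\theta$.

For (a), Alice learns Bob's setting and applies an instrument whose $+$ operator is the contraction $(\theta/2)M^{-1}$. It produces $\Phi_m$ with conditional probability
$$\frac{m(\theta/2)^2}{\operatorname{tr}M^TM}\ge\frac19 .$$

For (b), apply (7) to $f_\lambda(\tilde A)$ and $g_\lambda(\tilde B)$ and integrate over $\lambda$. Using $D\le Q_+$ and (8),
$$\int D\,d\mu_\theta\le C\big(\eta^{2k}+\theta^{c/2}\big).$$
Together with (9), this gives
$$\frac{\int D\,d\mu_\theta}{\int Q_+\,d\mu_\theta}\le C\left(\frac{\eta^2}{\theta^2}+\frac{\theta^{c/2-2}}{\eta^{2k-2}}\right)=2C\,\theta^{1/(2k)}.$$
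The constant does not depend on $\rho$, $f_\lambda$ or $g_\lambda$. Choose $\theta$ so that the right side is at most $\delta$. Then $D\le\delta Q_+$ for some pair in $\mathcal G$. ∎

### Proof of the theorem

I prove the following by induction on $n$, for all $\Lambda$ at once. There are an experiment $\mathcal E(n,\Lambda)$ on $\Phi_{4n^2}$ and a number $\varepsilon(n,\Lambda)>0$ such that every $\Lambda$-accurate model has at least $n$ rounds that are not quiet, with probability at least $\varepsilon(n,\Lambda)$, for some choice of settings.

For $n=1$, use the magic-square game [22]. Each party has three settings. Measurements on $\Phi_4$ win with certainty, but no pair of local response functions wins on all nine setting pairs. A $\Lambda$-accurate model also wins with certainty. So for almost every $\lambda$ at least one of the nine pairs is not quiet, and we may take $\varepsilon(1,\Lambda)=1/9$.

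Suppose the statement holds for $n=k$. Put $\varepsilon=\varepsilon(k,\Lambda^2)$ and $\delta=\varepsilon/(18\Lambda^2)$. Since $4(k+1)^2\ge4k^2+8k+1$, Lemma 2 applies to $\Phi_{4(k+1)^2}$. The new experiment runs as follows.

1. Alice and Bob perform the test of Lemma 2. They stop unless the settings lie in $\mathcal G$ and the outcome is $(+,+)$.
2. Alice performs the measurement in part (a), while Bob does nothing. They stop unless it succeeds.
3. They now share $\Phi_{4k^2}$, and perform $\mathcal E(k,\Lambda^2)$.

Take any $\Lambda$-accurate model, and set
$$D(A,B)=\Lambda^{-1}P\big(\alpha(\lambda,A)=+\ \text{and}\ \beta(\lambda,B)=+\big).$$
This has the product form in part (b), and accuracy gives $D\le Q_+$. Choose a pair in $\mathcal G$ for which $D\le\delta Q_+$.

Let $S$ be the record in which these settings are used and the first two rounds succeed. Then $P(S)\ge Q_+/(9\Lambda)$, and therefore
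$$P(\text{first round quiet}\mid S)\le\frac{\Lambda\delta Q_+}{Q_+/(9\Lambda)}=\frac\varepsilon2 .$$
Conditioned on $S$, the model is $\Lambda^2$-accurate for $\mathcal E(k,\Lambda^2)$. For some choice of the later settings, at least $k$ later rounds are then not quiet with conditional probability at least $\varepsilon$. With conditional probability at least $\varepsilon/2$, this happens and the first round is not quiet either. The induction is completed by taking
$$\varepsilon(k+1,\Lambda)=\frac{\varepsilon}{18\Lambda}\min_{\mathcal G}Q_+>0 .$$

Finally, if $d>4n^2$, let Alice first project onto the span of the first $4n^2$ basis vectors. On success the state is $\Phi_{4n^2}$, and they perform $\mathcal E(n,\Lambda^2)$. ∎

## FREE CHOICE CONSIDERATIONS

The theorem leaves two ways of keeping a generative story along the worldlines, and both do reproduce quantum theory.

The first is to allow arbitrarily many passes. In each round, Alice's wing draws her outcome from its quantum marginal given the record so far, and passes her setting and outcome across. Bob's wing draws from the quantum conditional distribution and passes its own data back. This uses two passes per round. The experiment above has at most $2n$ rounds, so the theorem gives the correct order of growth for that experiment. Generative retrocausal models therefore exist, but their worldlines must serve as channels for an indefinitely long dialogue.

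The second is to give up free settings. Suppose that each wing can read in advance the complete rule by which its agent will choose, including any coin tosses. Bob's wing passes his rule back to the source. Alice's wing draws the whole record from the quantum distribution for the two rules, and passes it forward. Two passes suffice for any experiment. But the agents' responses to the outcomes are then fixed, and already at work, before those outcomes have been generated.

This sharpens the doubt raised in [1] about control in time-symmetric theories. There it followed from the block world. Here it appears inside a theory of becoming: a bounded zig-zag can be kept only if something other than a choice, once it has been made, is allowed to do that choice's causal work.

## CONCLUSION

A stage of becoming does not rescue the usual zig-zag story. If settings are free and influences travel along the worldlines, $N$ Bell pairs force at least $\lfloor2^{N/2-1}\rfloor$ passes. A single pair of $d$-level particles forces at least $\lfloor\sqrt d/2\rfloor$. One forward and one backward state cannot generate these statistics, however much information the states contain, and neither can any fixed number of them. For theories of this kind, the absence of dynamical causation argued for in [1] is thus obtained without assuming a block world.

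The scope of the result should be kept in view. It does not exclude all-at-once models, or theories whose influences bypass the worldlines, and it does not settle whether quantum states are epistemic. It concerns the largest number of passes a theory must be able to make. The runs that force them are very rare, so I claim neither a bound on the average number nor a practical experimental test.

I also do not know whether the number of passes required at a fixed dimension is finite. The present method must use up some dimension at each step. For effects $X$ and $Y$ measured on $\Phi_d$, the product $(\det X)^{1/d}(\det Y)^{1/d}$ never exceeds the quantum probability $\operatorname{tr}(XY^T)/d$. It equals that probability whenever the test leaves a maximally entangled state of the full dimension. So Lemma 2 has no version that loses no dimension, and deciding the question for a single Bell pair will need another idea.
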